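\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\nq}{n_{\mathrm{q}}}
\newcommand{\nl}{n_{\mathrm{l}}}
\newcommand{\nv}{n_{\mathrm{v}}}
\newcommand{\xh}{x_{\mathrm{hid}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\NOT}{\mathrm{NOT}}
\newcommand{\Rot}{\mathrm{Rot}}

\title{A Method for Constructing Peaked Quantum Circuits\\ with a Provably Hidden Mirror Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical polynomial-time algorithm is given that extends any random
brick-wall circuit to a peaked one, using no additional qubits. The peak
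strings and their probabilities can be prescribed, with an error
exponentially small in a security parameter. Under the decisional
Diffie--Hellman (DDH) assumption, the parameters of the added layers are
classically indistinguishable from uniformly random ones, even for an
observer who knows the random circuit and the peaks. With truly random
parameters, the same layers act almost as the identity. Hence no efficient
classical method can find the hidden string, or tell that the circuit is
peaked. Under subexponential DDH the depth overhead is polylogarithmic.
Earlier scalable constructions of this kind had heuristic security or assumed
a quantum obfuscator. The main tool is a circuit that decides DDH on borrowed
qubits in an arbitrary state. It also shows that DDH can be solved with one
clean qubit.
\end{abstract}

\section{Introduction}\label{sec:intro}

A convincing test of quantum advantage should be hard for a classical computer
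to pass and easy for it to grade. Sampling from a random quantum circuit
(RQC)~\cite{Arute} is believed to meet the first requirement, but checking the
samples takes exponential time.

Aaronson and Zhang~\cite{AZ} proposed peaked quantum circuits (PQCs) as a
remedy. In their model, layers of random gates act on all qubits. Further
layers then concentrate the output on one bitstring, known to the verifier.
They found these layers by an optimization that does not scale. They asked for
an efficient generator of peaked circuits that are as random as possible, for
instance circuits with a long initial segment of uniformly random gates.

Udalov~\cite{Udalov} gave a scalable generator. It appends the inverse
(``mirror'') of the random circuit, embeds NOT gates, and resynthesizes the
mirror block by block to conceal the symmetry between the halves. The
concealment is heuristic, and the resynthesis errors lower the peak as the
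circuit grows. Gharibyan et al.~\cite{HQAP} applied stronger rewriting to a
mirror circuit and ran the result on hardware. Their circuits were then solved
classically by cancelling the halves against each other~\cite{KD,GW}. Kremer
and Dupuis~\cite{KD} suggested that every mirror construction has this
weakness, however it is obfuscated.

Rigorous results have been obtained in other settings. Zhang~\cite{Zhang}
studied the hardness of postselected peaked circuits, for which no efficient
sampler is known. Deshpande et al.~\cite{HCS} used codes to obtain
conditionally peaked outputs, for which efficient verification remains open.
The closest result is that of Gheorghiu, Gupte, Havl\'i\v{c}ek and
Liu~\cite{GGHL}. They prove that a peak can be hidden from classical
algorithms, assuming a form of $\mathsf{BQP}\neq\mathsf{BPP}$ and the existence
of quantum indistinguishability obfuscation. They propose a route to an
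ancilla-free obfuscator, but do not instantiate it.

Here we construct the peaking layers explicitly and prove that they hide the
mirror half, assuming only the classical hardness of the decisional
Diffie--Hellman (DDH) problem. The random half is left untouched and covers all
qubits. The second half is classically indistinguishable from a circuit that is
drawn independently of the first half and of the peak. More generally, we
obtain an ancilla-free obfuscator for brick-wall circuits that is correct in
operator norm and secure against classical algorithms (Theorem~\ref{thm:main}).

The idea is to encrypt the mirror half with a cipher that the circuit itself
can break. With clean ancillas this would be a routine use of Shor's
algorithm~\cite{Shor}, and we claim no novelty for that observation. In the
model of Refs.~\cite{AZ,Udalov}, however, the random half scrambles every
qubit. The decryption must then run on qubits that are entangled with the rest
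of the system, and must restore them. Solving this problem is our main
technical contribution. It uses known tools: Barrington's
commutators~\cite{Barrington} in their one-qubit form~\cite{AMP,CKP}, Gidney's
arithmetic on borrowed qubits~\cite{Gidney}, Grover's fixed-point
recursion~\cite{Grover}, and the reading of a phase from its
doublings~\cite{Kitaev,CW}.

Section~\ref{sec:alg} describes the algorithm, and Sec.~\ref{sec:prop} proves
its properties. Multiple peaks are treated in Sec.~\ref{sec:multi}, and the
size of the second half in Sec.~\ref{sec:size}. Section~\ref{sec:classical}
draws the consequences for classical simulation.

\section{PQC creation algorithm}\label{sec:alg}

We use the layout of Ref.~\cite{Udalov}. An even number $\nq$ of qubits lie on
a ring, and layers of two-qubit blocks act alternately on the pairs
$(1,2),(3,4),\dots$ and $(2,3),\dots,(\nq,1)$. The symbol $\|\cdot\|$ denotes
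the operator norm. We treat gate entries as exact numbers; rounding them to
polynomially many bits adds an exponentially small error.

The public parameters are a $\lambda$-bit prime $p$, an odd prime $r$ dividing
$p-1$, and a generator $g$ of the subgroup $\G\subset\mathbb{F}_p^{*}$ of order
$r$. We require $\nq\ge2\lambda+2$ and put
\begin{equation}
\gamma=\sqrt{p}/r .
\end{equation}
Note that $\gamma>2^{-\lambda}$. The standard choice $p=2r+1$ gives
$\gamma=O(2^{-\lambda/2})$, and we use it in all asymptotic statements. For a
triple $s=(g^a,g^b,g^c)$, define
\begin{equation}
m(s)=\begin{cases}1,& c\equiv ab \pmod r,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Let $\Adv(\tau)$ be the largest advantage with which a classical algorithm of
running time $\tau$ distinguishes a uniform triple with $m(s)=1$ from a uniform
element of $\G^3$. The DDH assumption~\cite{Boneh} states that $\Adv(\tau)$ is
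negligible in $\lambda$ for every $\tau=\poly(\lambda)$.

The algorithm has three steps. It forms the mirror half, encrypts it, and
turns the ciphertext into a circuit.

\subsection{Step 1. Creating the random circuit and its mirror}

Draw a brick-wall circuit $Q$ with $\nl$ layers of independent Haar-random
blocks. Any other block distribution works equally well. Choose a brick-wall
circuit $V$ with $\nv$ layers that prepares the desired output state. For a
single perfect peak, $V$ is one layer of NOT gates that writes the hidden
string $\xh$. The mirror half is
\begin{equation}\label{eq:W}
W=VQ^{-1}.
\end{equation}
After padding with identity layers, $W$ is a brick-wall circuit with
$\ell=\nl+\nv+2$ layers and $N=\nq\ell/2$ blocks. Steps 2 and 3 apply to any
circuit $W$ of this shape.

\subsection{Step 2. Encrypting the mirror half}

Up to a phase, every two-qubit gate is a product of 15 rotations
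$e^{i\beta P}$, where $P$ runs through a fixed list of nonidentity Pauli
operators. This is the canonical decomposition~\cite{KC}, with three Euler
angles for each of its four one-qubit factors. Round each $\beta/2\pi\in[0,1)$
down to $\lambda$ binary digits and give each digit its own rotation. Then
\begin{equation}\label{eq:bits}
\Bigl\|e^{i\varphi}W-\prod_{j=1}^{L}e^{i m_j\alpha_jP_j}\Bigr\|
\le 30\pi N2^{-\lambda},\qquad L=15\lambda N,
\end{equation}
for some phase $\varphi$ and bits $m_j\in\{0,1\}$. The angles $\alpha_j$ and
the operators $P_j$ depend only on $\nq$, $\ell$ and $\lambda$. All information
about $W$ is in the bits.

For each $j$, draw independently a uniform triple $s_j$ subject to
$m(s_j)=m_j$. This is done by choosing the exponents. The parameter string of
the second half is $S=(s_1,\dots,s_L)\in\G^{3L}$.

\subsection{Step 3. Running the ciphertext on borrowed qubits}

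Each rotation in Eq.~\eqref{eq:bits} is replaced by the following building
block.

\begin{proposition}\label{prop:block}
Given only the public parameters, a triple $s\in\G^3$ and an angle $\alpha$, a
deterministic classical algorithm computes in time $\poly(\lambda)$ a circuit
$\Lambda(s,\alpha)$ of one- and two-qubit gates on $2\lambda+2$ qubits such
that
\[
\bigl\|\Lambda(s,\alpha)-e^{i\,m(s)\,\alpha X}\otimes I\bigr\|\le2^{11}\gamma .
\]
\end{proposition}

The first qubit is the target $t$. The others are borrowed: two $\lambda$-qubit
registers $u,v$ and a helper $d$. Nothing is assumed about their state. The
proposition is proved in the next four subsections.

\subsubsection{Logic on a single qubit}

Put $J=iZ$. Fix a target qubit and an orthogonal decomposition
$\bigoplus_\omega\mathcal H_\omega$ of the space of the other qubits. Let $f$
assign to each $\omega$ a value $0$, $1$ or $*$ (undetermined). A circuit
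$\Sigma$ is an \emph{$\eta$-switch for $f$} if it acts on each
$\mathbb{C}^2\otimes\mathcal H_\omega$ as $\Sigma_\omega\otimes I$, with
$\Sigma_\omega\in\mathrm{SU}(2)$, and
\[
\|\Sigma_\omega-J^{f(\omega)}\|\le\eta\qquad\text{whenever } f(\omega)\neq * .
\]
We evaluate formulas by the rules $\neg*=*$, $0\wedge*=0$ and
$1\wedge*=*\wedge*=*$, with $\vee$ defined by De Morgan's law. Thus
$1\vee*=1$.

Choose gates $K_1,K_2$ on the target with $K_1ZK_1^\dagger=X$ and
$K_2ZK_2^\dagger=(X+Y)/\sqrt2$. Define
\begin{equation}\label{eq:logic}
\NOT(\Sigma)=J\Sigma^\dagger,\qquad
\AND(\Sigma,\Sigma')=ABA^\dagger B^\dagger,
\quad A=K_1\Sigma K_1^\dagger,\quad B=K_2\Sigma'K_2^\dagger .
\end{equation}
For arbitrary unitary arguments, changing one argument by $\eta$ changes
$\NOT$ by at most $\eta$ and $\AND$ by at most $2\eta$.

\begin{lemma}\label{lem:logic}
Consider a formula of fan-in two and depth $D$, negations not counted, whose
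leaves have $\eta$-switches. It has a $4^D\eta$-switch that uses at most $4^D$
leaf switches or their inverses, and $O(4^D)$ one-qubit gates.
\end{lemma}

\begin{proof}
Work on one $\mathcal H_\omega$. The map $\NOT$ exchanges $I$ and $J$. If one
argument of $\AND$ is $I$, the result is $I$, whatever the other argument is.
If both are $J$, the result is $\bigl(X(X+Y)/\sqrt2\bigr)^2=(e^{i\pi Z/4})^2=J$.
So each level of the formula obeys the three-valued rules and multiplies the
error and the number of calls by at most four.
\end{proof}

This is the one-qubit version of Barrington's theorem~\cite{AMP,CKP}. We will
rely on its tolerance of undetermined inputs. A switch becomes a conditional
rotation through
\begin{equation}\label{eq:rot}
\Rot_\alpha(\Sigma)=e^{i\alpha X/2}\,\Sigma\,e^{-i\alpha X/2}\,\Sigma^\dagger,
\qquad \Rot_\alpha(I)=I,\qquad \Rot_\alpha(J)=e^{i\alpha X}.
\end{equation}

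When the labels $\omega$ are computational basis states, a controlled-$J$ gate
is an exact switch for its control bit. Hence any formula of depth
$O(\log\lambda)$ in the bits of the other qubits has an exact switch of size
$\poly(\lambda)$. Addition, multiplication and comparison of
$O(\lambda)$-bit integers have efficiently constructible formulas of this
depth~\cite{Wegener}.

\subsubsection{Multiplication without clean qubits}

For $h\in\G$, define a permutation of basis states by
\begin{equation}
M_h|u,v\rangle=
\begin{cases}
|hu\bmod p,\ h^{-1}v\bmod p\rangle,& u,v<p,\\
|u,v\rangle,&\text{otherwise.}
\end{cases}
\end{equation}
Then $M_hM_{h'}=M_{hh'}$. The next lemma follows Gidney~\cite{Gidney}. We
include a proof because we need the exact action on every input.

\begin{lemma}\label{lem:mult}
The operator $M_h$, controlled on $t$, has an exact circuit of size
$\poly(\lambda)$ that acts as the identity on $d$ and uses no further qubits.
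\end{lemma}

\begin{proof}
For $0\le w\le p$, let $\iota_w$ be the involution
$u\mapsto w-1-u\bmod2^\lambda$. It preserves the predicate $[u<w]$. Controlled
on $d$, it is implemented by complementing the bits of $u$ and adding $w$ with
the ancilla-free Fourier adder~\cite{Draper}.

Let $F'$ be a formula of depth $O(\log\lambda)$ in $t$ and $v$, and put
$F=F'\wedge[u<w]$. Conjugating a switch with target $d$ by a Hadamard gate
gives $(iX)^F$ on $d$. Apply in order
\[
\iota_w^{\,d},\qquad (iX)^{F},\qquad \iota_w^{\,d},\qquad (iX)^{-F}.
\]
The value of $F$ never changes. So $d$ is restored, the phases cancel, and $u$
undergoes $\iota_w^{\,d}\iota_w^{\,d\oplus F}=\iota_w^{F}$. Conditioned on
$F'$, this reverses the interval $[0,w)$ and fixes the other values of $u$.

For $0<c<p$, reversing $[0,p-c)$, then $[0,p)$, then $[0,c)$ adds $c$ modulo
$p$ to each $u<p$ and fixes each $u\ge p$. For every bit $v_j$ of $v$, add
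$2^j\kappa\bmod p$ in this way, with $F'=t\wedge v_j\wedge[v<p]$. This gives
the shear $u\mapsto u+\kappa v\bmod p$ when $t=1$ and $u,v<p$, and the identity
otherwise. The shear $v\mapsto v+\kappa u$ is obtained symmetrically. Finally,
\[
\begin{pmatrix}h&0\\0&h^{-1}\end{pmatrix}=R(h)R(-1),\qquad
R(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-y^{-1}&1\end{pmatrix}
\begin{pmatrix}1&y\\0&1\end{pmatrix},
\]
so six shears suffice.
\end{proof}

\subsubsection{Computing with eigenphases}

Since $M_g^r=I$, the borrowed qubits decompose into eigenspaces
$\mathcal H_k$, $k\in\mathbb Z_r$, on which $M_g=e^{2\pi ik/r}$. On
$\mathcal H_k$ the operator $M_h$ with $h=g^a$ equals
$e^{2\pi i\theta_k(h)}$, where
\begin{equation}
\theta_k(h)=y_k(h)/r,\qquad y_k(h)=ka\bmod r .
\end{equation}
In this subsection the labels of all switches are the numbers $k$. We never
write the phases into a register. They are used directly as inputs to a
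formula. Distances are measured on the circle $\mathbb R/\mathbb Z$.

\begin{lemma}\label{lem:test}
For $h\in\G$ and real $\xi$, let $\mathrm{near}(h,\xi)$ equal $1$ if
$\dist(\theta_k(h),\xi)\le1/12$, equal $0$ if $\dist(\theta_k(h),\xi)\ge1/4$,
and equal $*$ otherwise. For $\eta\le1/2$, it has an $\eta$-switch made of
$O(\log^2(1/\eta))$ one-qubit gates and controlled operators $M_h^{\pm1}$.
\end{lemma}

\begin{proof}
Apply a Hadamard gate to $t$, then the controlled $M_h$, then
$\mathrm{diag}(1,e^{-2\pi i\xi})$ and another Hadamard gate. On $\mathcal H_k$
this is a one-qubit unitary $U$ with flip probability
\[
q=|\langle1|U|0\rangle|^2=\sin^2\pi(\theta_k(h)-\xi).
\]
So $q<0.07$ in the case $1$, and $q\ge1/2$ in the case $0$.

Replacing $U$ by $XU$ sends $q$ to $1-q$. Replacing $U$ by
$UGU^\dagger GU$, with $G=\mathrm{diag}(\zeta,1)$ and $\zeta=e^{i\pi/3}$, sends
$q$ to $q^3$~\cite{Grover}. Indeed, since $\zeta^2-\zeta=-1$, the flip
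amplitude is multiplied by $1+(\zeta-1)(\zeta(1-q)+q)=\zeta q$. Applying the
first replacement and then the second, twice over, uses nine calls and gives
\[
q'=\bigl(1-(1-q)^3\bigr)^3,\qquad q'\le27q^3,\qquad 1-q'\le3(1-q)^3 .
\]
Thus $\sqrt{27}\,q$ and $\sqrt3\,(1-q)$ are each bounded by the cube of their
previous value. They start at no more than $\sqrt3/2$ in the cases $1$ and $0$,
respectively. After $j$ rounds, $q$ in the first case and $1-q$ in the second
are at most $(\sqrt3/2)^{3^j}$. This is at most $\eta^2/2$ for some $j$ with
$9^j=O(\log^2(1/\eta))$.

For the final $U$, put $\Sigma=Ue^{i\pi Z/4}U^\dagger e^{i\pi Z/4}$. It has
determinant one on each $\mathcal H_k$. Since $\|UZU^\dagger-Z\|=2\sqrt q$ and
$\|UZU^\dagger+Z\|=2\sqrt{1-q}$, we get $\|\Sigma-J\|=\sqrt{2q}$ and
$\|\Sigma-I\|=\sqrt{2(1-q)}$.
\end{proof}

\begin{lemma}\label{lem:ddh}
From $s\in\G^3$ one can compute in time $\poly(\lambda)$ a
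$2^{-\lambda}$-switch for the function that equals $1$ if $m(s)=1$ or $k=0$,
and equals $0$ otherwise.
\end{lemma}

\begin{proof}
We build a formula of depth $O(\log\lambda)$ in the tests of
Lemma~\ref{lem:test} whose value is determined for every $k$. Write
$\theta=\theta_k(h)$. The powers of $h$ used below are computed classically.

\emph{Small arcs.} Put
\[
\mathrm{near}_i(h,\xi)=\bigwedge_{j=0}^{i}\mathrm{near}\bigl(h^{2^j},2^j\xi\bigr),
\qquad \rho=\dist(\theta,\xi).
\]
If $\rho\le2^{-i}/12$, every term is $1$. If $\rho\ge2^{-i}/4$, take the least
$j\ge0$ with $2^j\rho\ge1/4$. Then $j\le i$ and $2^j\rho\le1/2$, so the $j$th
term is $0$, and so is the conjunction.

\emph{The half circle.} Put $\xi_i=2^{-i}/4$ and
\[
\mathrm{half}(h)=\bigvee_{i=0}^{\lambda}
\Bigl(\mathrm{near}_i(h,\xi_i)\vee\mathrm{near}_i(h,\tfrac12-\xi_i)\Bigr).
\]
If $\theta\notin(0,1/2)$, then $\theta$ is at distance at least $\xi_i$ from
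both centers at scale $i$, and all terms are $0$. Suppose that
$\theta\in(0,1/2)$. As $\theta$ is a multiple of $1/r$, the number
$\min(\theta,1/2-\theta)$ lies in $[1/(2r),1/4]$. It therefore lies in
$[2^{-i}/6,\,2^{-i}/3]$ for some $0\le i\le\lambda$, and one term is $1$. So
$\mathrm{half}(h)$ is always determined, and it indicates whether
$\theta\in(0,1/2)$.

\emph{Digits.} Since $r$ is odd, no phase equals $1/2$. The $j$th binary digit
of $\theta$ is therefore $\mathrm{half}(h^{-2^{j-1}})$. The first $\lambda$
digits form the integer $z=\lfloor2^\lambda\theta\rfloor$, and
$y_k(h)=\lceil rz/2^\lambda\rceil$ because $r<2^\lambda$.

\emph{The test.} Write $s=(h_1,h_2,h_3)=(g^a,g^b,g^c)$. Then
\begin{equation}\label{eq:key}
y_k(h_1)\,y_k(h_2)-y_k(g)\,y_k(h_3)\equiv k^2(ab-c)\pmod r .
\end{equation}
The right side vanishes exactly when $k=0$ or $m(s)=1$. Testing whether the
left side vanishes takes a constant number of integer multiplications,
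additions and comparisons. In particular, reduction modulo $r$ needs no
division, because
$\lfloor y/r\rfloor=\lfloor y\lceil2^{3\lambda}/r\rceil/2^{3\lambda}\rfloor$
for $0\le y<2^{2\lambda}$.

The whole formula has depth $D=O(\log\lambda)$. Apply
Lemmas~\ref{lem:logic}--\ref{lem:test} with leaf accuracy
$\eta=4^{-D}2^{-\lambda}$.
\end{proof}

Equation~\eqref{eq:key} is the reason for using DDH. Extracting a discrete
logarithm would require dividing by the unknown $k$, for which no
logarithmic-depth formula is known. The Diffie--Hellman relation can be tested
without this division.

\subsubsection{Removing the trivial eigenspace}

The switch of Lemma~\ref{lem:ddh} gives the wrong answer on $\mathcal H_0$ when
$m(s)=0$. We now remove this defect by combining conjugated copies of the
switch. For a projector $P$ on the borrowed qubits, write
$J^P=J\otimes P+I\otimes(I-P)$.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
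Let $m=m(s)$, and let $\Pi$ project onto $\mathcal H_0$. The switch $\Sigma_1$
of Lemma~\ref{lem:ddh} is within $2^{-\lambda}<\gamma$ of $J^P$, where $P=I$ if
$m=1$ and $P=\Pi$ if $m=0$.

Let $E$ project onto the basis states with $1\le u<p$ and $v<p$. Let
$\Phi|u,v\rangle=e^{2\pi iu/p}|u,v\rangle$, which is a product of one-qubit
gates, and put $\Pi'=\Phi\Pi\Phi^\dagger$. The projector $E$ commutes with
every $M_h$ and with $\Phi$, hence with $\Pi$ and $\Pi'$. We claim that
\begin{equation}\label{eq:overlap}
\|\Pi\Pi'E\|\le\gamma .
\end{equation}
On the registers $u,v$, the range of $\Pi E$ is spanned by the uniform
superpositions over the orbits of $\G$ inside the range of $E$. The orbits are
disjoint and have $r$ points each, and $\Phi$ is diagonal. Therefore
\[
\|\Pi\Pi'E\|=\max_{1\le u<p}|\sigma(u)|/r,\qquad
\sigma(u)=\sum_{h\in\G}e^{2\pi ihu/p}.
\]
Parseval's identity gives $\sum_{u=0}^{p-1}|\sigma(u)|^2=pr$, and $\sigma$ is
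constant on cosets of $\G$. Thus $r|\sigma(u)|^2\le pr$ for $u\ne0$, which
proves Eq.~\eqref{eq:overlap}.

The circuit $\Sigma_2=\AND(\Sigma_1,\Phi\Sigma_1\Phi^\dagger)$ is within
$4\gamma$ of $\Gamma=\AND(J^P,J^{\Phi P\Phi^\dagger})$, and $\Gamma$ commutes
with $E$. If $m=1$, then $\Gamma=J$. If $m=0$, the operators in
Eq.~\eqref{eq:logic} have the form $A=I+A_0\otimes\Pi$ and
$B=I+B_0\otimes\Pi'$, with $\|A_0\|=\|B_0\|=\sqrt2$. Then
\[
\|(\Gamma-I)E\|=\|(AB-BA)E\|\le2\|\Pi\Pi'E\|+2\|\Pi'\Pi E\|\le4\gamma .
\]
In both cases $\Gamma$ is within $4\gamma$ of $J^m$ on the range of $E$.

The operator $J^E$ has an exact circuit by Lemma~\ref{lem:logic}. Put
$\Sigma_3=\AND(\Sigma_2,J^E)$, which is within $8\gamma$ of
$\AND(\Gamma,J^E)$. The latter equals $I$ on the range of $I-E$, and is within
$8\gamma$ of $J^m$ on the range of $E$. Hence $\|\Sigma_3-J^{mE}\|\le16\gamma$.

Conjugate $\Sigma_3$ by each of the eight products of NOT gates on three
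qubits: the highest bit of $u$, the lowest bit of $u$, and the highest bit of
$v$. For every basis state, one of these products makes both highest bits $0$
and makes $u$ odd. Since $p>2^{\lambda-1}$, the resulting state is in the range
of $E$. The eight conjugates of $E$ are thus diagonal projectors whose
disjunction is $I$. Let $\Sigma_4$ be the depth-three OR of the eight
conjugates of $\Sigma_3$. Each level multiplies the error by at most four, so
\begin{equation}\label{eq:final}
\|\Sigma_4-J^{m}\otimes I\|\le2^{10}\gamma .
\end{equation}
Finally, set $\Lambda(s,\alpha)=\Rot_\alpha(\Sigma_4)$, which at most doubles
the error.
\end{proof}

\subsubsection{Combining the building blocks into a brick wall}

Each $P_j$ in Eq.~\eqref{eq:bits} acts within one block of $W$. It is conjugate
to $X$ on the first qubit of that block by a fixed two-qubit Clifford gate.
Replace $e^{im_j\alpha_jP_j}$ by $\Lambda(s_j,\alpha_j)$, conjugated by this
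gate. Use the window of $2\lambda+2$ consecutive qubits that starts at the
first qubit of the block.

Within one layer of $W$, each window meets $O(\lambda)$ others. The blocks of
the layer can therefore be processed in $O(\lambda)$ rounds of disjoint
windows. Their order is immaterial in Eq.~\eqref{eq:bits}, because they
commute. Route the gates inside each window with SWAP gates, and fill unused
positions with identity blocks. Call the resulting brick-wall circuit $T(S)$.
It is defined for every $S\in\G^{3L}$ by a public deterministic rule. The
output of the algorithm is
\begin{equation}
C=T(S)\,Q .
\end{equation}

\section{Properties of the PQC}\label{sec:prop}

\begin{theorem}\label{thm:main}
Let $W$ be any brick-wall circuit with $\ell$ layers on $\nq\ge2\lambda+2$
qubits. Put $L=15\lambda\nq\ell/2$ and $\varepsilon=2^{12}L\gamma$. Let $S$ be
produced by Step~2, and let $S_0$ be uniform in $\G^{3L}$ and independent of
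everything else.
\begin{enumerate}
\item[(i)] $T(S)$ is a brick-wall circuit on the same qubits, with
$\ell\cdot\poly(\lambda)$ layers. It is generated classically in time
$\poly(\nq,\ell,\lambda)$.
\item[(ii)] For every outcome $S$ of Step~2,
$\|T(S)-e^{i\varphi}W\|\le\varepsilon$ for some phase $\varphi$.
\item[(iii)] With probability at least $1-L/r$, $\|T(S_0)-I\|\le\varepsilon$.
\item[(iv)] Suppose that a classical algorithm samples $W$ together with
arbitrary side information $z$, and let $\mathcal D$ be a classical test. If
their total running time is $\tau$, then
\[
\bigl|\Pr[\mathcal D(z,S)=1]-\Pr[\mathcal D(z,S_0)=1]\bigr|\le\Delta,\qquad
\Delta=\Adv\bigl(\tau+\poly(\nq,\ell,\lambda)\bigr)+\frac{L+1}{r}.
\]
\end{enumerate}
Parts (i)--(iii) are unconditional. Part (iv) also holds for the descriptions
of $T(S)$ and $T(S_0)$.
\end{theorem}

\begin{proof}
Each block of $W$ gives $15\lambda$ building blocks of size $\poly(\lambda)$.
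Routing and scheduling each cost a factor $O(\lambda)$. This proves (i).

Errors add in operator norm, so Proposition~\ref{prop:block} gives, for any
string of triples,
\[
\Bigl\|T(s_1,\dots,s_L)-\prod_{j}e^{i\,m(s_j)\alpha_jP_j}\Bigr\|\le2^{11}L\gamma .
\]
Together with Eq.~\eqref{eq:bits}, this proves (ii). A uniform triple has
$m(s)=1$ with probability $1/r$. So with probability at least $1-L/r$ all bits
encoded by $S_0$ vanish, which proves (iii).

For (iv), let $S'$ be generated like $S$, except that the positions with
$m_j=0$ receive uniform triples. The statistical distance between $(z,S)$ and
$(z,S')$ is at most $L/r$. We compare $S'$ with $S_0$ using the
rerandomization of Naor and Reingold~\cite{NR}.

Given a challenge $(g^a,g^b,g^c)$, sample $(W,z)$ and compute the bits $m_j$.
Put a uniform triple in each position with $m_j=0$. In each position with
$m_j=1$, draw fresh uniform $e_1,e_2,e_3\in\mathbb Z_r$ and put
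$(g^{a'},g^{b'},g^{c'})$, where
\[
a'=e_1a+e_2,\qquad b'=b+e_3,\qquad c'=e_1c+e_1e_3a+e_2b+e_2e_3 .
\]
These exponents are affine in $a,b,c$, so the new triple can be computed from
the challenge. The pair $(a',b')$ is uniform and independent of $e_1$, and
$c'-a'b'=e_1(c-ab)$. If $c\equiv ab$, the resulting string is distributed as
$S'$. Otherwise it is distributed as $S_0$.

Run $\mathcal D$ on $z$ and this string. A uniform challenge has $c\equiv ab$
with probability $1/r$. Hence the advantage of $\mathcal D$ between $S'$ and
$S_0$ exceeds the DDH advantage of this procedure by at most $1/r$. Adding
$L/r$ proves (iv). The last assertion holds because $T$ is efficiently
computable.
\end{proof}

For $p=2r+1$ the error is $\varepsilon=O(\lambda\nq\ell\,2^{-\lambda/2})$.
Taking $W=VQ^{-1}$ and $z=(Q,V)$ gives the properties of the PQC.

\begin{corollary}\label{cor:peak}
Let $C=T(S)Q$ and $C_0=T(S_0)Q$, each applied to $|0\dots0\rangle$. The output
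distribution of $C$ is within total variation distance $\varepsilon$ of that
of $V$. With probability at least $1-L/r$, the output distribution of $C_0$ is
within $\varepsilon$ of that of $Q$. A classical test distinguishes $C$ from
$C_0$ with advantage at most $\Delta$, even if it is given $Q$ and $V$.
\end{corollary}

Here we used that the total variation distance between measurement outcomes is
at most the Euclidean distance between the states.

The peak probability can now be set directly. Given
$\delta\in(2^{-\nq},1]$, let $V$ be one layer of rotations such that each qubit
shows its bit of $\xh$ with probability $\delta^{1/\nq}$. The probabilities of
the hidden string and of the next most likely string then satisfy
\begin{equation}
|P_{\mathrm{peak}}-\delta|\le\varepsilon,\qquad
P_{\mathrm{second}}\le\delta\bigl(\delta^{-1/\nq}-1\bigr)+\varepsilon .
\end{equation}
In Ref.~\cite{Udalov} the peak is tuned through the error of the resynthesis
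that conceals the mirror. Here the peak height and the security are chosen
independently.

Part (iv) is stronger than indistinguishability obfuscation against classical
algorithms, since it does not require the two circuits being compared to be
equivalent. It is the classical security that the proof of quantumness in
Ref.~\cite{GGHL} assumes. It gives no security against quantum algorithms,
which their verification of $\mathsf{BQP}$ requires.

\section{Creating circuits with several peaks}\label{sec:multi}

Choose distinct strings $x_1,\dots,x_K$ and weights
$\delta_1,\dots,\delta_K$ with $\sum_j\delta_j\le1$. Let $\mu$ give weight
$\delta_j$ to $x_j$ and spread the remainder uniformly over the other strings.

We prepare $\sum_x\sqrt{\mu(x)}\,|x\rangle$ one qubit at a time, as in
Ref.~\cite{GR}. Qubit $i$ is rotated about the $y$ axis according to its
conditional distribution given the first $i-1$ bits. For a prefix of positive
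probability, this distribution is uniform unless the prefix belongs to some
$x_j$. So it suffices to apply one unconditional rotation and at most $K$
corrections, each conditioned on a conjunction of $i-1$ literals.

By Lemma~\ref{lem:logic} and Eq.~\eqref{eq:rot}, each correction has an exact
ancilla-free circuit of $O(\nq^2)$ gates. After routing, $V$ has $O(K\nq^4)$
layers. Corollary~\ref{cor:peak} then gives a circuit whose entire output
distribution is within $\varepsilon$ of $\mu$. The strings and their weights
are hidden. So is $K$, if $V$ is padded to a fixed depth.

\section{Size of the second half of the circuit}\label{sec:size}

For a single peak the second half has $\nl\cdot\poly(\lambda)$ layers. The
overhead depends only on $\lambda$, because each building block borrows nearby
qubits.

The largest allowed value is $\lambda=\nq/2-1$. It gives polynomial overhead
and, for polynomial depth, an error $2^{-\Omega(\nq)}$. A smaller value
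suffices under the subexponential DDH assumption, which states that
$\Adv(2^{\lambda^\kappa})\le2^{-\lambda^\kappa}$ for some $\kappa>0$. For
polynomial depth take $\lambda=\lceil(\log\nq)^{2/\kappa}\rceil$. Then
$\varepsilon$ is negligible in $\nq$, and so is $\Delta$ for every
polynomial-time test. The initial segment of independent Haar-random gates
makes up a fraction $1/\poly(\log\nq)$ of all layers. This answers the
generation question of Ref.~\cite{AZ} in its ``long initial segment'' form,
with a proof of classical hardness.

If only the string must be hidden, one can leave $Q^{-1}$ in the clear and
encrypt only the single layer $V$. The second half then has
$\nl+\poly(\lambda)$ layers. We do not obtain a second half shorter than the
first, a possibility explored in Refs.~\cite{AZ,Udalov}.

\section{Using classical methods to find the hidden string}\label{sec:classical}

Reference~\cite{Udalov} tested one classical method, matrix product state (MPS)
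simulation, on small circuits. Theorem~\ref{thm:main} covers all classical
methods at once.

\begin{corollary}\label{cor:hard}
Let $\xh$ be uniformly random, and let $V$ be as in Sec.~\ref{sec:prop}. A
classical algorithm that receives $C$ and runs in time $\tau$ outputs $\xh$
with probability at most $2^{-\nq}+\Delta$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(iv) with $z=(Q,\xh)$. The test runs the algorithm
on the circuit and checks its answer. For $C_0$, the input of the algorithm is
independent of $\xh$, so it succeeds with probability $2^{-\nq}$.
\end{proof}

Under DDH, this excludes MPS simulation with polynomial bond dimension and
every polynomial-time variant of the cancellation attacks in
Refs.~\cite{KD,GW}. Thus the mirror structure is not by itself an asymptotic
obstacle to hardness. As in Ref.~\cite{GGHL}, the test becomes publicly
verifiable if one publishes the image of $\xh$ under a one-way function. The
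same proof then applies, with $2^{-\nq}$ replaced by the probability of
inverting that function.

Even the presence of a peak cannot be detected. Let $P_Q$ be the output
distribution of $Q$. For Haar-random blocks,
$\mathbb E\sum_xP_Q(x)^2=O(2^{-\nq})$ once $\nl$ exceeds a constant multiple of
$\log\nq$~\cite{DHB}. By Markov's inequality and Corollary~\ref{cor:peak}, all
output probabilities of $C_0$ are then at most $2^{-\nq/4}+\varepsilon$, except
with probability $O(2^{-\nq/2})+L/r$. Yet $C_0$ is classically
indistinguishable from $C$, whose peak can be as large as $1-\varepsilon$.

The building block also has a consequence for the one-clean-qubit model
DQC1~\cite{KL}. In this model a classical polynomial-time machine chooses a
circuit and runs it on one pure qubit and a maximally mixed register.

\begin{corollary}\label{cor:dqc1}
For $p=2r+1$, the DDH problem in $\G$ can be decided on every instance, with
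error $2^{-\Omega(\lambda)}$, using one clean qubit, $2\lambda+1$ maximally
mixed qubits and one final measurement. Under DDH, no classical
polynomial-time algorithm can estimate the normalized trace of a given circuit
to additive error $1/3$.
\end{corollary}

\begin{proof}
Prepare $t$ in the state $|+\rangle$, apply $\Sigma_4$, and measure $X$. By
Eq.~\eqref{eq:final}, the outcome is $(-1)^{m(s)}$ except with probability
$O(\gamma)$. Since $\operatorname{Tr}J=0$, the normalized trace of $\Sigma_4$
is within $2^{10}\gamma$ of $1-m(s)$.
\end{proof}

To our knowledge, DDH was not previously known to lie in DQC1. The factoring
algorithm of Parker and Plenio~\cite{PP} measures and reuses its pure qubit
many times. Jacobs and Mehraban~\cite{JM} place factoring in a stronger model,
which learns the initial state of the mixed register at the end. The hardness
theorem of Fujii et al.~\cite{Fujii} concerns sampling with multiplicative
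error, rather than a decision problem.

\section{Conclusion}\label{sec:concl}

Any random brick-wall circuit can be extended efficiently, on the same qubits,
to a circuit with prescribed peaks. Under DDH, the added layers reveal nothing
to a classical observer about the peaks or about their relation to the random
half. This replaces heuristic concealment, and the assumption of an obfuscator
secure against classical algorithms, with an explicit construction and a proof
from a standard assumption.

Two limitations remain. The polynomial in $\lambda$ has high degree, so the
circuits are far beyond present noisy hardware. Also, the second half has
pseudorandom parameters but follows a fixed, recognizable template. Whether a
peaked circuit can be made classically indistinguishable from one in which
\emph{every} gate is Haar-random~\cite{AZ} remains open.

\section*{Declarations}

All results are analytical. No simulations or experiments were performed.

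\end{document}
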